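\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\renewcommand{\phi}{\varphi}
\newcommand{\e}{\mathrm{e}}
\newcommand{\Id}{\mathbf{I}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\operatorname{\mathbb{E}}}
\newcommand{\Prob}[1]{\mathbb{P}\left\{#1\right\}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\norm}[1]{\left\Vert #1\right\Vert}
\newcommand{\ip}[2]{\left\langle #1,\,#2\right\rangle}
\newcommand{\psdle}{\preccurlyeq}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Der}{\mathsf{D}}
\newcommand{\Dir}{\mathcal{E}}
\newcommand{\bA}{\bm{A}}\newcommand{\bB}{\bm{B}}
\newcommand{\bF}{\bm{F}}\newcommand{\bG}{\bm{G}}
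\newcommand{\bK}{\bm{K}}\newcommand{\bL}{\bm{L}}
\newcommand{\bM}{\bm{M}}\newcommand{\bR}{\bm{R}}
\newcommand{\bY}{\bm{Y}}\newcommand{\bZ}{\bm{Z}}
\newcommand{\bx}{\bm{x}}

\begin{document}

\title[Matrix $\phi$-Entropy without Independence]
{Subadditivity of Matrix $\phi$-Entropy and \\ Matrix Concentration without Independence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen and Tropp proved that matrix $\phi$-entropy is subadditive for independent variables. This paper extends their theorem to spectrally independent distributions, with constants that depend on neither $\phi$ nor the dimension $d$ of the matrices. For an arbitrary distribution, we show that a \emph{scalar} modified log-Sobolev inequality yields subgaussian matrix concentration, with an expectation bound that is optimal up to a factor of order $\sqrt{\log\log d}$. We also construct new matrix entropies, which disprove a conjecture of Hansen and Zhang.
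\end{abstract}

\maketitle

\section{Introduction}

The entropy method derives concentration from a bound on the entropy of a function by a sum of local terms. Chen \& Tropp~\cite{CT14} obtained such a bound for matrix-valued functions of independent variables. Ercan~\cite{Erc26} has recently reached the Lorentzian distributions, which are defined by a negative correlation property. The scalar theory goes much further. It covers many models with positive correlations, such as spin systems in the uniqueness regime.

The purpose of this paper is to deduce matrix inequalities from the hypotheses that are used in the scalar theory. We do so first for subadditivity and then for concentration.

\subsection{Notation and Background}

Bold capitals denote Hermitian matrices, of size $d\times d$ unless stated otherwise. We write $\psdle$ for the semidefinite order and $\norm{\cdot}$, $\norm{\cdot}_1$, $\norm{\cdot}_2$ for the spectral, trace, and Frobenius norms. The trace is not normalized, and $\ip{\bA}{\bB}:=\tr(\bA\bB)$.

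Following~\cite{CT14}, the class $\Phi_d$ consists of the affine functions, together with the continuous convex functions $\phi:[0,\infty)\to\R$ that are $C^2$ on $(0,\infty)$ and have the following property. With $\psi:=\phi'$, the derivative $\Der\psi(\bA)$ of the matrix function $\psi$ is invertible at each positive-definite $\bA$, and $\bA\mapsto[\Der\psi(\bA)]^{-1}$ is concave. The class $\Phi_\infty:=\bigcap_d\Phi_d$ contains $t\log t$ and $t^p$ for $p\in[1,2]$.

The matrix $\phi$-entropy of a random positive-semidefinite matrix is
\[
H_\phi(\bZ):=\E\tr\phi(\bZ)-\tr\phi(\E\bZ).
\]
Replacing expectations by conditional expectations defines $H_\phi(\bZ\mid\cdot\,)$. When $\phi(t)=t\log t$, we write $H$, or $\Ent$ if $d=1$. For a vector $\bx=(X_1,\dots,X_n)$, let $\bx_{-i}$ be the vector with entry $i$ removed. The subadditivity theorem of~\cite{CT14} states that
\begin{equation}\label{eq:sub}
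H_\phi(\bZ)\le C\sum\nolimits_{i=1}^n\E H_\phi(\bZ\mid\bx_{-i})
\quad\text{for $\bZ=\bZ(\bx)$,}
\end{equation}
with $C=1$, when the $X_i$ are independent and $\phi\in\Phi_\infty$.

\subsection{Subadditivity for Dependent Variables}

We work with a random $n$-element subset $S$ of a finite set. A vector $\bx$ with finitely many values is encoded as $S=\{(i,X_i):1\le i\le n\}$. A \emph{pinning} of $S$ is the law of $S\setminus T$ given $T\subset S$, where this event has positive probability. The next condition comes from~\cite{ALO20}.

\begin{defn}[Spectral Independence]
Let $\kappa\ge1$. The set $S$ is \emph{$\kappa$-spectrally independent} when
\begin{equation}\label{eq:si}
\Var\Big(\sum\nolimits_{i\in S}g_i\Big)\le\kappa\,\E\sum\nolimits_{i\in S}g_i^2
\quad\text{for all real numbers $g_i$.}
\end{equation}
It has \emph{$b$-bounded marginals}, where $0<b\le1$, when every inclusion probability in every pinning is either zero or at least $b$.
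\end{defn}

List $S$ in a uniformly random order $U_1,\dots,U_n$. For a positive-semidefinite matrix $\bZ=\bZ(S)$, the entropy left when $m$ elements are hidden is
\[
G_m:=\E H_\phi(\bZ\mid U_1,\dots,U_{n-m}).
\]
Thus $G_0=0$ and $G_n=H_\phi(\bZ)$. For a vector $\bx$, the sum in~\eqref{eq:sub} equals $nG_1$.

\begin{thm}[Subadditivity under Spectral Independence]\label{thm:main}
Suppose that $S$ has $b$-bounded marginals and that each pinning with $m\ge 2$ elements is $\kappa_m$-spectrally independent. Fix integers $1\le r\le\ell\le n$, and assume that
\[
\varepsilon_m:=\frac{2(\kappa_m-1)}{b(m-1)}<1\quad\text{for $r<m\le n$.}
\]
Then, for every $d$, every $\phi\in\Phi_d$, and every positive-semidefinite $\bZ(S)$,
\[
H_\phi(\bZ)\le K\cdot\frac{n-r+1}{\ell-r+1}\cdot G_\ell,
\quad\text{where}\quad K:=\prod\nolimits_{m=r+1}^n(1-\varepsilon_m)^{-1}.
\]
\end{thm}

When every $\kappa_m=1$, we have $K=1$ and $b$ plays no role. This case includes independent variables, so $r=\ell=1$ recovers~\eqref{eq:sub} with $C=1$ on finite spaces. It also includes Lorentzian laws on subsets, where $r=1$ gives Ercan's contraction~\cite[Thm.~1.1]{Erc26}, now for all $\phi\in\Phi_d$. Allowing $\kappa_m>1$ leads to the following result.

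\begin{cor}[Markov Random Fields]\label{cor:mrf}
Let $\bx$ be a Markov random field with $b$-bounded marginals on a graph of maximum degree at most $\Delta$, where $\Delta\ge1$. Assume that every pinning is $\kappa$-spectrally independent and has a support that is connected under single-site changes. Then~\eqref{eq:sub} holds for every $d$ and every $\phi\in\Phi_d$, with a constant $C$ that depends only on $\Delta$, $\kappa$, and $b$.
\end{cor}

For $d=1$ and $\phi(t)=t\log t$, this is the theorem of Chen, Liu, and Vigoda~\cite{CLV21}. The hypotheses are theirs, so the corollary covers their examples, such as the hard-core model below the uniqueness threshold. Spectral independence and connectedness are both necessary if~\eqref{eq:sub} is to hold for all pinnings. To see this, take $d=1$ and $\phi(t)=t^2$, and test on additive functions and on indicators of connected components.

We can discard the bound on the marginals when spectral independence survives \emph{external fields}, that is, reweightings of the law of $S$ by $\prod_{i\in S}w_i$ with $w_i>0$.

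\begin{thm}[Subadditivity under External Fields]\label{thm:field}
Suppose that $S$ is $\kappa$-spectrally independent under every external field. Then, for every $d$, every $\phi\in\Phi_d$, and every positive-semidefinite $\bZ(S)$,
\begin{equation}\label{eq:ei}
H_\phi\big(\E[\bZ\mid U_1]\big)\le\frac{2\kappa}{n}\,H_\phi(\bZ).
\end{equation}
Moreover, $H_\phi(\bZ)\le G_\ell\prod_{m=\ell+1}^n(1-2\kappa/m)^{-1}$ whenever $2\kappa\le\ell\le n$.
\end{thm}

The hypothesis is known as $(1/\kappa)$-fractional log-concavity~\cite{AASV21}. For the standard scalar entropy, Anari et al.~\cite{AJKPV} proved~\eqref{eq:ei} with $\kappa$ in place of $2\kappa$, and they showed that its validity under all fields is equivalent to the hypothesis. So the passage to matrices costs at most a factor of two.

\subsection{Concentration of Random Matrices}

\subsubsection{A Matrix Chernoff Bound}

Theorem~\ref{thm:field} gives the usual matrix Chernoff inequalities, with the exponent divided by $2\kappa$.

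\begin{cor}[Matrix Chernoff]\label{cor:chernoff}
Let $S$ be as in Theorem~\ref{thm:field}, and let $\bY:=\sum_{i\in S}\bA_i$ for fixed matrices $\bm0\psdle\bA_i\psdle\Id$. Write $\mu_+$ and $\mu_-$ for the largest and smallest eigenvalues of $\E\bY$. Then
\begin{align*}
\Prob{\lambda_{\max}(\bY)\ge(1+\delta)\mu_+}&\le d\,\big[\e^{\delta}/(1+\delta)^{1+\delta}\big]^{\mu_+/(2\kappa)}&&\text{for $\delta>0$,}\\
\Prob{\lambda_{\min}(\bY)\le(1-\delta)\mu_-}&\le d\,\big[\e^{-\delta}/(1-\delta)^{1-\delta}\big]^{\mu_-/(2\kappa)}&&\text{for $0<\delta<1$.}
\end{align*}
\end{cor}

\subsubsection{From Scalar Entropy to Matrix Concentration}

The next result makes no assumption about pinnings or fields. It applies in either of two settings.
\begin{enumerate}
\item $(X,X')$ is an exchangeable pair in a Polish space. With $\bF:=\bF(X)$ and $\bF':=\bF(X')$, set
\[
\Gamma(\bF):=\tfrac12\E[(\bF-\bF')^2\mid X]
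\quad\text{and}\quad
\Dir(\bF,\bG):=\tfrac12\E\ip{\bF-\bF'}{\bG-\bG'}.
\]
\item $X$ has a smooth positive density on $\R^n$. For Lipschitz functions, set
\[
\Gamma(\bF):=\sum\nolimits_i(\partial_i\bF)^2
\quad\text{and}\quad
\Dir(\bF,\bG):=\sum\nolimits_i\E\ip{\partial_i\bF}{\partial_i\bG}.
\]
\end{enumerate}

\begin{thm}[Scalar Log-Sobolev Implies Matrix Concentration]\label{thm:conc}
Assume that positive \emph{scalar} functions satisfy
\begin{equation}\label{eq:mlsi}
\Ent(f)\le\alpha\,\Dir(f,\log f).
\end{equation}
Let $\bF$ be a bounded Hermitian-valued function with $\Gamma(\bF)\psdle v\Id$ almost surely. Then
\[
\E\norm{\bF-\E\bF}\le m_d:=11\sqrt{\alpha v\cdot\log(2d)\cdot\log\big(100\log(2d)\big)},
\]
and $\Prob{\norm{\bF-\E\bF}\ge m_d+t}\le\e^{-t^2/(8\alpha v)}$ for $t>0$.
\end{thm}

For example, suppose that $\bx$ satisfies~\eqref{eq:sub} for the standard scalar entropy alone. Form $\bF_i'$ by resampling $X_i$ given $\bx_{-i}$, and let $V:=\sup\norm{\sum_i\E[(\bF-\bF_i')^2\mid\bx]}$. Resampling a random coordinate gives~\eqref{eq:mlsi} with $\alpha=Cn$, so the theorem applies with $\alpha v=CV/2$. This is a bounded difference inequality with the variance measure of~\cite{CT14}. It requires neither independence nor invariance under signed permutations.

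The best earlier bound we know in this generality has order $\sqrt{\alpha v}\,\log d$; see~\cite{ABY20,HT21a}. Diagonal matrices whose entries are sums of independent signs show that order $\sqrt{\alpha v\log d}$ is unavoidable.

\subsection{New Matrix Entropies}

Hansen \& Zhang~\cite{HZ15} proved that $\phi\in\Phi_\infty$ when $\phi''$ is positive, decreasing, and operator convex. They conjectured that these functions exhaust the nonaffine members of the class. They do not, so subadditivity holds for more entropies than was known, even for independent variables.

\begin{thm}[More Elements of $\Phi_\infty$]\label{thm:class}
Let $\phi$ be continuous on $[0,\infty)$, with $\phi'$ operator monotone on $(0,\infty)$. If $\phi''(0+)\le4\,\phi''(\infty)$, then $\phi\in\Phi_\infty$. The constant $4$ is optimal. In particular,
\[
\phi(t)=t^2/6-\log(1+t)
\]
belongs to $\Phi_\infty$, although $\phi''$ is not operator convex.
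\end{thm}

\subsection{Related Work and Limitations}

For independent variables, Paulin, Mackey, and Tropp~\cite{PMT16} removed the invariance assumption from the tail bound of~\cite{CT14}. The optimal order $\sqrt{\log d}$ is also known under a curvature condition~\cite{HT21b} and under a \emph{matrix} modified log-Sobolev inequality~\cite[Thm.~1.4]{Erc26}; see also~\cite{GJL20}. General methods for verifying such matrix inequalities appear in~\cite{GR22,GJLL}, but their constants deteriorate as the state space grows. Matrix Chernoff bounds were known for $\ell_\infty$-independent laws~\cite{KKS22} and for Lorentzian laws~\cite{Erc26}. In the Lorentzian case, Ercan's exponent is better than that of Corollary~\ref{cor:chernoff} by a factor of two.

Our results fall short of the ideal statements in three ways. We do not know whether the iterated logarithm in Theorem~\ref{thm:conc} is needed, or whether the factor two in Theorem~\ref{thm:field} is needed. Nor do we have an explicit description of all of $\Phi_\infty$.

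\subsection{Roadmap}

Section~\ref{sec:bregman} collects facts about Bregman divergences. Sections~\ref{sec:main} and~\ref{sec:field} establish the two subadditivity theorems and their corollaries. Theorem~\ref{thm:conc} is proved in Section~\ref{sec:conc}, and Theorem~\ref{thm:class} in Section~\ref{sec:class}.

\section{Bregman Divergences of Matrices}\label{sec:bregman}

Affine functions have zero entropy, so we fix a nonaffine $\phi\in\Phi_d$. On a finite probability space, we may also take $\bZ$ positive definite by passing to $\bZ+\epsilon\Id$ and letting $\epsilon\downarrow0$.

Each positive-definite $\bM$ determines an inner product $\ip{\bK}{\bL}_{\bM}:=\ip{\bK}{\Der\psi(\bM)(\bL)}$ on the Hermitian matrices, with norm $\norm{\cdot}_{\bM}$. By Taylor's formula, the Bregman divergence satisfies
\begin{equation}\label{eq:taylor}
D(\bA,\bB):=\tr\phi(\bA)-\tr\phi(\bB)-\ip{\psi(\bB)}{\bA-\bB}
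=\int_0^1(1-s)\norm{\bA-\bB}_{\bA_s}^2\dd s,
\end{equation}
where $\bA_s:=s\bA+(1-s)\bB$. Note that $H_\phi(\bZ)=\E D(\bZ,\E\bZ)$.

The map $(\bM,\bK)\mapsto\norm{\bK}_{\bM}^2$ is jointly convex; this is the convexity lemma of~\cite[Sec.~3]{CT14}, whose proof uses only $\phi\in\Phi_d$. Hence $D$ is jointly convex, as observed in~\cite{PV15}. Both subadditivity theorems rest on the next consequence.

\begin{lemma}[Tangent Inequality]\label{lem:tangent}
For positive-definite $\bA,\bB,\bA_0,\bM$,
\[
D(\bA,\bB)\ge D(\bA_0,\bM)+\ip{\psi(\bA_0)-\psi(\bM)}{\bA-\bA_0}-\ip{\bA_0-\bM}{\bB-\bM}_{\bM}.
\]
\end{lemma}

\begin{proof}
The right-hand side is the tangent plane of the convex function $D$ at $(\bA_0,\bM)$.
\end{proof}

We also need to compare $D$ with a quadratic form. For $t\log t$, bounds of this type appear in~\cite{GR22}.

\begin{lemma}[Quadratic Comparison]\label{lem:compare}
Let $\bA,\bB,\bM$ be positive definite, and let $c\ge1$. Then $D(\bA,\bB)\le\norm{\bA-\bB}_{\bB}^2$. If $\bA,\bB\psdle c\bM$, then $\norm{\bA-\bB}_{\bM}^2\le2c\,D(\bA,\bB)$.
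\end{lemma}

\begin{proof}
Suppose that $\bL$ is positive definite and $\bL\psdle c\bM$. For $c'>c$, we can write $\bM=\bL/c'+(1-1/c')\bL'$ with $\bL'$ positive definite. Concavity and positivity give $[\Der\psi(\bL)]^{-1}\psdle c'[\Der\psi(\bM)]^{-1}$. Invert, and let $c'\downarrow c$ to see that $\norm{\cdot}_{\bM}^2\le c\norm{\cdot}_{\bL}^2$. Now apply this fact in~\eqref{eq:taylor}. The first claim follows from $\bB\psdle\bA_s/(1-s)$, and the second from $\bA_s\psdle c\bM$.
\end{proof}

\section{Subadditivity under Spectral Independence}\label{sec:main}

In this section, we prove Theorem~\ref{thm:main} and Corollary~\ref{cor:mrf}. The passage from two elements to $n$ elements follows the scalar arguments in~\cite{CGM21,CLV21}. For two elements, Lemma~\ref{lem:tangent} replaces the three-matrix inequality of Lieb that is used in~\cite{Erc26}.

\subsection{Proof of Theorem~\ref{thm:main}}

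Set $\delta_m:=G_m-G_{m-1}$. We claim that
\begin{equation}\label{eq:increment}
\delta_{m-1}\ge(1-\varepsilon_m)\,\delta_m\quad\text{for $r<m\le n$.}
\end{equation}
Condition on $U_1,\dots,U_{n-m}$, and call the next two elements $U$ and $V$. Under this conditional law, define
\[
\bM:=\E\bZ,\qquad\bZ_U:=\E[\bZ\mid U],\qquad\bZ_V:=\E[\bZ\mid V],\qquad\bZ_{UV}:=\E[\bZ\mid U,V].
\]
Averaging $\E D(\bZ_U,\bM)$ over the conditioning gives $\delta_m$, and averaging $\E D(\bZ_{UV},\bZ_U)$ gives $\delta_{m-1}$. In particular, the increments are nonnegative.

Apply Lemma~\ref{lem:tangent} at the point $(\bZ_V,\bM)$. The middle term has mean zero because $\E[\bZ_{UV}\mid V]=\bZ_V$. By exchangeability,
\begin{equation}\label{eq:two}
\E D(\bZ_{UV},\bZ_U)\ge\E D(\bZ_U,\bM)-\E\ip{\bZ_V-\bM}{\bZ_U-\bM}_{\bM}.
\end{equation}
For a real function with $\E g_U=0$, expanding the square in~\eqref{eq:si} gives
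\[
\E g_Ug_V\le\frac{\kappa_m-1}{m-1}\E g_U^2.
\]
Apply this bound to the coordinates of $\bZ_U-\bM$ in an orthonormal basis for $\ip{\cdot}{\cdot}_{\bM}$. Each value of $\bZ_U$ is the mean of $\bZ$ on an event $\{i\in S\}$ of probability at least $b$, so $\bZ_U\psdle\bM/b$. Lemma~\ref{lem:compare} yields
\[
\E\ip{\bZ_V-\bM}{\bZ_U-\bM}_{\bM}\le\frac{\kappa_m-1}{m-1}\E\norm{\bZ_U-\bM}_{\bM}^2\le\varepsilon_m\E D(\bZ_U,\bM).
\]
Together with~\eqref{eq:two}, this proves~\eqref{eq:increment}.

It follows that $\delta_m\le K\delta_j$ for $r\le j\le m$. For $m>\ell$, average over $j=r,\dots,\ell$ to get $\delta_m\le KG_\ell/(\ell-r+1)$. Therefore
\[
G_n\le G_\ell+\frac{K(n-\ell)}{\ell-r+1}\,G_\ell\le K\cdot\frac{n-r+1}{\ell-r+1}\,G_\ell.
\]
This is the assertion of the theorem.

\subsection{Proof of Corollary~\ref{cor:mrf}}

We begin with a rough bound: a pinning with $k$ free sites satisfies~\eqref{eq:sub} with constant $2b^{-4k}$.

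Indeed, each atom of the pinned law has mass at least $b^k$, so there are at most $b^{-k}$ atoms. Join two atoms by an edge when they differ at one site. Under the pinned law, let $\bM:=\E\bZ$ and $\E_i\bZ:=\E[\bZ\mid\bx_{-i}]$. Connectedness and Cauchy--Schwarz along a simple path give
\[
\E\norm{\bZ-\bM}_{\bM}^2\le b^{-k}\sum_{\text{edges }\{x,y\}}\norm{\bZ(x)-\bZ(y)}_{\bM}^2
\le b^{-3k}\sum\nolimits_i\E\norm{\bZ-\E_i\bZ}_{\bM}^2.
\]
The second step holds because each edge has weight at least $b^{2k}$ in the sum of conditional variances. Both $\bZ$ and $\E_i\bZ$ lie below $b^{-k}\bM$, so the two parts of Lemma~\ref{lem:compare} give the rough bound.

Next, we use the shattering argument from~\cite{CLV21}. Put $\theta:=b^4/(2\Delta^2)$ and $n_0:=16\kappa/(b\theta)$. The rough bound settles the case $n<n_0$. Otherwise, take $\ell:=\lfloor\theta n\rfloor$ and $r:=\lceil\ell/2\rceil$. Both $r$ and $\ell-r+1$ are at least $\theta n/4$. For $m>r$, we have $\varepsilon_m\le n_0/(2n)\le1/2$, whence $K\le\e^{n_0}$. Theorem~\ref{thm:main} gives
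\begin{equation}\label{eq:block}
H_\phi(\bZ)\le4\theta^{-1}\e^{n_0}\,G_\ell.
\end{equation}

The quantity $G_\ell$ is the average of $\E H_\phi(\bZ\mid\bx_{B^c})$ over a uniformly random set $B$ of $\ell$ sites. Given $\bx_{B^c}$, the configurations on the connected components of $B$ are independent. Apply~\eqref{eq:sub} with $C=1$ across the components, which is the case $\kappa_m=1$ of Theorem~\ref{thm:main}. Then apply the rough bound within each component. If $k_i$ is the size of the component that contains $i$, we obtain
\[
\E H_\phi(\bZ\mid\bx_{B^c})\le\sum\nolimits_{i\in B}2b^{-4k_i}\,\E H_\phi(\bZ\mid\bx_{-i}).
\]
At most $\Delta^{2k}$ connected sets of size $k$ contain $i$, since each one is traced by a walk of length $2(k-1)$. Each lies in $B$ with probability at most $\theta^k$. As $\sum_{k\ge1}2(b^{-4}\Delta^2\theta)^k=2$, we find that $G_\ell\le2\sum_i\E H_\phi(\bZ\mid\bx_{-i})$. Substitute into~\eqref{eq:block} to finish.

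\section{Subadditivity under External Fields}\label{sec:field}

Without a bound on the marginals, the quadratic term in~\eqref{eq:two} can be far larger than the entropy. We avoid comparing the two by passing to a worst external field, where the second-order optimality condition involves quadratic terms only. The perturbations we use are infinitesimal steps of a localization scheme in the sense of Chen \& Eldan~\cite{CE22}.

\subsection{Proof of Theorem~\ref{thm:field}}

Let $\mathcal M$ be the closure of the set of laws obtained from $S$ by external fields. This set is compact and stable under external fields, and each member satisfies~\eqref{eq:si}. Fix a positive-definite function $\bZ$. For $\nu\in\mathcal M$, write $h(\nu)$ for the $\phi$-entropy of $\bZ$ under $\nu$, and define
\[
p_i:=\nu\{i\in S\},\qquad\bM:=\E_\nu\bZ,\qquad\bZ_i:=\E_\nu[\bZ\mid i\in S],\qquad
J(\nu):=\sum\nolimits_ip_i\,D(\bZ_i,\bM).
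\]
Sums run over indices with $p_i>0$. The function $J$ is continuous because $D$ is continuous and bounded on the convex hull of the values of $\bZ$. The claim~\eqref{eq:ei} reads $J\le2\kappa h$.

Fix $c>2\kappa$, and let $\nu$ maximize $J-ch$ over $\mathcal M$. It suffices to prove that $J(\nu)=0$, for then $J\le ch$ throughout $\mathcal M$.

Set $\bK_i:=\bZ_i-\bM$, and let $(c_{ij})$ be the covariance matrix of the indicators $\mathbf1_{i\in S}$ under $\nu$. Fix $j$ with $p_j>0$. For small $|t|$, the law
\[
\nu_t:=\big(1-t+t\,\mathbf1_{j\in S}/p_j\big)\,\nu
\]
arises from $\nu$ by a field at $j$, so it belongs to $\mathcal M$. Along this line,
\[
\bM(t)=\bM+t\bK_j\quad\text{and}\quad p_i(t)=p_i+t\,c_{ij}/p_j,
\]
and $p_i(t)\bZ_i(t)$ is affine in $t$. Lemma~\ref{lem:tangent} gives
\[
D(\bZ_i(t),\bM(t))\ge D(\bZ_i,\bM)+\ip{\psi(\bZ_i)-\psi(\bM)}{\bZ_i(t)-\bZ_i}-t\ip{\bK_i}{\bK_j}_{\bM}.
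\]
Multiply by $p_i(t)$, and sum over $i$. The first two terms on the right become affine in $t$. Likewise, $h(\nu_t)$ is an affine function minus $\tr\phi(\bM+t\bK_j)$. Thus, for some numbers $a$ and $a'$,
\begin{align*}
J(\nu_t)&\ge J(\nu)+at-\frac{t^2}{p_j}\sum\nolimits_ic_{ij}\ip{\bK_i}{\bK_j}_{\bM},\\
h(\nu_t)&=h(\nu)+a't-\frac{t^2}{2}\norm{\bK_j}_{\bM}^2+o(t^2).
\end{align*}
Average over $\pm t$, use the maximality of $\nu$, and let $t\to0$. We obtain
\[
\frac c2\,p_j\norm{\bK_j}_{\bM}^2\le\sum\nolimits_ic_{ij}\ip{\bK_i}{\bK_j}_{\bM}.
\]
Sum over $j$, and apply~\eqref{eq:si} in an orthonormal basis for $\ip{\cdot}{\cdot}_{\bM}$:
\[
\frac c2\sum\nolimits_jp_j\norm{\bK_j}_{\bM}^2\le\sum\nolimits_{i,j}c_{ij}\ip{\bK_i}{\bK_j}_{\bM}\le\kappa\sum\nolimits_jp_j\norm{\bK_j}_{\bM}^2.
\]
Since $c>2\kappa$, every $\bK_j$ vanishes. Hence $J(\nu)=0$, and~\eqref{eq:ei} follows as $c\downarrow2\kappa$.

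Conditioning on $T\subset S$ is a limit of external fields, so every pinning inherits the hypothesis. For pinnings with $m$ elements, \eqref{eq:ei} gives $G_m-G_{m-1}\le(2\kappa/m)G_m$. Iteration proves the second assertion.

\subsection{Proof of Corollary~\ref{cor:chernoff}}

We use the standard duality between entropy and the trace exponential, as in~\cite{Erc26}. Take $\phi(t)=t\log t$, $c:=2\kappa$, and $\theta\in\R$. Let $z:=\E\tr\e^{\theta\bY/c}$ and $\bZ:=\e^{\theta\bY/c}/z$, so that $\tr\bM=1$. Theorem~\ref{thm:field} gives
\begin{align*}
\log z&=c^{-1}\sum\nolimits_ip_i\ip{\bZ_i}{\theta\bA_i}-H(\bZ)-\tr(\bM\log\bM)\\
&\le c^{-1}\sum\nolimits_ip_i\big[\ip{\bZ_i}{\theta\bA_i}-D(\bZ_i,\bM)\big]-\tr(\bM\log\bM).
\end{align*}
Since $D(\bZ_i,\e^{\log\bM+\theta\bA_i})\ge0$, the bracket is at most $\tr\e^{\log\bM+\theta\bA_i}-1$. By the Golden--Thompson inequality and the relation $\e^{\theta\bA_i}\psdle\Id+(\e^\theta-1)\bA_i$, it is at most $(\e^\theta-1)\ip{\bM}{\bA_i}$. Therefore
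\[
\log z\le c^{-1}(\e^\theta-1)\ip{\bM}{\E\bY}+\log d.
\]
We have $\mu_-\le\ip{\bM}{\E\bY}\le\mu_+$. Markov's inequality with $\theta=\log(1\pm\delta)$ yields the two bounds.

\section{Matrix Concentration from a Scalar Inequality}\label{sec:conc}

This section contains the proof of Theorem~\ref{thm:conc}. Throughout, $\phi(t)=t\log t$, and a \emph{state} is a $q\times q$ positive-semidefinite matrix with trace one. A random state $\bR$ satisfies $0\le H(\bR)\le\log q$.

Let $(P_t)$ be the reversible Markov semigroup associated with $\Dir$. The hypothesis~\eqref{eq:mlsi} implies the standard decay estimate~\cite[Chap.~5]{BGL14}
\begin{equation}\label{eq:decay}
\Ent(P_tf)\le\e^{-t/\alpha}\Ent(f).
\end{equation}
The plan is to evolve the top eigenprojector of $\bF$ under the semigroup. We show that it comes close to its mean after a time of order $\alpha\log\log q$. We then bound the change in its pairing with $\bF$ during that time.

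\subsection{Mixing of Random States}

The main step converts scalar entropy contraction into a trace-norm estimate.

\begin{lemma}[Mixing of States]\label{lem:mix}
Let $X,Y$ be random variables with values in Polish spaces, and suppose that
\[
\Ent(\E[f(X)\mid Y])\le\eta\Ent(f(X))\quad\text{for all bounded $f\ge0$.}
\]
Let $\bR=\bR(X)$ be a random state with at most $N$ values. For each integer $L\ge1$,
\[
\E\norm{\E[\bR\mid Y]-\E\bR}_1\le\sqrt{8\eta L\log q}+\sqrt{2^{1-L}\log N}.
\]
\end{lemma}

We reveal $\bR$ in $L$ stages. Each stage gains as much matrix entropy as it can at a fixed price per unit of Shannon information, and the price halves from one stage to the next. This optimization is a version of the information bottleneck~\cite{TPB99}. The resampling in the third step is the copy device of Zhang \& Yeung~\cite{ZY98}.

\begin{proof}
Coarsening $Y$ preserves the hypothesis, so martingale convergence allows us to assume that $Y$ has finitely many values.

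\emph{Step 1: Observations.}
An \emph{observation} is a finite-valued random variable $U$ that is conditionally independent of $(X,Y)$ given $\bR$. We enlarge the probability space as needed. An observation $W$ \emph{refines} $U$ when $U$ is a function of $W$. Define
\[
\bR_U:=\E[\bR\mid U],\qquad a(U):=H(\bR_U),\qquad c(U):=I(U;\bR),
\]
where $I$ is Shannon's mutual information. We have $0\le a(U)\le\log q$ and $c(U)\le\log N$.

We use two standard facts about quantum relative entropy~\cite[Chap.~5]{Wat18}. First, it does not increase under the channel that sends a distribution on states to its mean. Hence $a(U)\le c(U)$. Second, Pinsker's inequality states that $\norm{\bA-\bB}_1^2\le2D(\bA,\bB)$ for states. Hence, when $W$ refines $U$,
\begin{equation}\label{eq:pinsker}
\big(\E\norm{\bR_W-\bR_U}_1\big)^2\le2\E D(\bR_W,\bR_U)=2\big(a(W)-a(U)\big).
\end{equation}
Apply the hypothesis to $f_u(X):=\Prob{U=u\mid X}$, and sum over $u$ to obtain
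\begin{equation}\label{eq:sdpi}
I(U;Y)\le\eta\,I(U;X)=\eta\,c(U).
\end{equation}

\emph{Step 2: Successive refinement.}
Fix $\delta>0$, and let $U_0$ be constant. For $k=1,\dots,L$, choose a refinement $U_k$ of $U_{k-1}$ at which $a-2^{-k}c$ is within $\delta$ of its supremum over all such refinements, and is no smaller than at $U_{k-1}$. Abbreviate $a_k:=a(U_k)$, $c_k:=c(U_k)$, and $\bR_k:=\bR_{U_k}$. For $0\le k\le L$, every refinement $W$ of $U_k$ satisfies
\begin{equation}\label{eq:greedy}
a(W)-a_k\le2^{-k}\big(c(W)-c_k\big)+\delta.
\end{equation}
For $k=0$, this is the bound $a\le c$. For $k\ge1$, it holds because $W$ also refines $U_{k-1}$. The construction also gives $0\le2^{-j}(c_j-c_{j-1})\le a_j-a_{j-1}$, so
\begin{equation}\label{eq:budget}
\sum_{k=1}^L2^{1-k}c_k=\sum_{j=1}^L(c_j-c_{j-1})\sum_{k=j}^L2^{1-k}\le4\sum_{j=1}^L2^{-j}(c_j-c_{j-1})\le4\log q.
\end{equation}

\emph{Step 3: One increment.}
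Draw $Y_k$ from the conditional law of $Y$ given $U_k$, using fresh randomness. Then $W:=(U_{k-1},Y_k)$ is an observation that refines $U_{k-1}$. By~\eqref{eq:sdpi},
\[
c(W)-c_{k-1}=I(Y_k;\bR\mid U_{k-1})\le I(Y_k;(\bR,U_k))=I(Y_k;U_k)=I(Y;U_k)\le\eta c_k.
\]
Since $\E[\bR\mid U_k,Y_k]=\bR_k$, we have
\[
\bR_W-\bR_{k-1}=\E[\bR_k-\bR_{k-1}\mid U_{k-1},Y_k].
\]
The pairs $(U_k,Y_k)$ and $(U_k,Y)$ have the same law. Jensen's inequality, followed by~\eqref{eq:pinsker} and~\eqref{eq:greedy}, therefore gives
\begin{equation}\label{eq:one}
\E\norm{\E[\bR_k-\bR_{k-1}\mid Y]}_1\le\E\norm{\bR_W-\bR_{k-1}}_1\le\sqrt{2\eta\,2^{1-k}c_k+2\delta}.
\end{equation}

\emph{Step 4: Summation.}
Taking $W=(U_L,\bR)$ in~\eqref{eq:pinsker} and~\eqref{eq:greedy} shows that
\[
\E\norm{\bR-\bR_L}_1\le\sqrt{2^{1-L}\log N+2\delta}.
\]
Write $\bR-\E\bR=(\bR-\bR_L)+\sum_{k=1}^L(\bR_k-\bR_{k-1})$, and condition on $Y$. By Cauchy--Schwarz and~\eqref{eq:budget}, the bounds~\eqref{eq:one} sum to at most $\sqrt{L(8\eta\log q+2L\delta)}$. Let $\delta\downarrow0$.
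\end{proof}

\subsection{Transport along the Semigroup}

The second ingredient is the argument of Otto \& Villani~\cite{OV00}, stopped at a finite time. See~\cite{GJL20} for matrix versions. It does not use~\eqref{eq:mlsi}.

\begin{lemma}[Finite-Time Transport]\label{lem:transport}
Let $\bR(X)$ be a random state, and let $\bF$ be a bounded $q\times q$ Hermitian-valued function with $\Gamma(\bF)\psdle v\Id$. For $T>0$,
\[
\E\ip{\bR-P_T\bR}{\bF}\le\sqrt{vT\log q}.
\]
\end{lemma}

\begin{proof}
By mixing $\bR$ with a small multiple of $\Id/q$, we may assume that its eigenvalues are bounded away from zero. In an eigenbasis of a positive-definite $\bA$, the operator $[\Der\log(\bA)]^{-1}$ multiplies entries by logarithmic means of eigenvalues. These are at most the arithmetic means, so Cauchy--Schwarz gives
\begin{equation}\label{eq:cs}
\ip{\bK}{\bL}^2\le\norm{\bK}_{\bA}^2\cdot\tr(\bA\bL^2).
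\end{equation}
Apply this along the segment from $\bB$ to $\bA$ with $\bK=\bA-\bB$. Integration and another use of Cauchy--Schwarz yield
\begin{equation}\label{eq:cs2}
\ip{\bA-\bB}{\bL}^2\le\ip{\bA-\bB}{\log\bA-\log\bB}\cdot\tfrac12\tr[(\bA+\bB)\bL^2].
\end{equation}
Let $\bR_t:=P_t\bR$. Use~\eqref{eq:cs2} and exchangeability in setting~(1), or~\eqref{eq:cs} and the chain rule in setting~(2). In either case,
\[
\Dir(\bR_t,\bF)^2\le\Dir(\bR_t,\log\bR_t)\cdot\E\ip{\bR_t}{\Gamma(\bF)}\le v\,\Dir(\bR_t,\log\bR_t)=-v\,\frac{\mathrm d}{\mathrm dt}H(\bR_t).
\]
Consequently, $\E\ip{\bR-\bR_T}{\bF}=\int_0^T\Dir(\bR_t,\bF)\dd t\le\sqrt{vT\,H(\bR)}\le\sqrt{vT\log q}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:conc}}

Center $\bF$, and replace it by $\bF\oplus(-\bF)$, which has size $q:=2d$. Then $g:=\norm{\bF}=\lambda_{\max}(\bF)$. Set $m:=\E g$.

\subsubsection{Fluctuations of the Norm}

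Let $u$ be a top unit eigenvector of $\bF(X)$. In setting~(1), we have $(g-g')_+^2\le u^*(\bF-\bF')^2u$. For $\theta>0$, exchangeability gives
\[
\Dir(\e^{\theta g},\theta g)\le\theta^2\E\big[\e^{\theta g}(g-g')_+^2\big]\le2v\theta^2\E\e^{\theta g}.
\]
The resulting bound also holds in setting~(2), where $|\nabla g|^2=\sum_i(u^*(\partial_i\bF)u)^2\le v$ almost everywhere. By~\eqref{eq:mlsi}, the derivative of $\theta^{-1}\log\E\e^{\theta g}$ is at most $2\alpha v$. This is Herbst's argument, and it yields $\log\E\e^{\theta(g-m)}\le2\alpha v\theta^2$. Hence
\begin{equation}\label{eq:herbst}
\Var(g)\le4\alpha v\quad\text{and}\quad\Prob{g\ge m+t}\le\e^{-t^2/(8\alpha v)}.
\end{equation}
It remains to prove that $m\le m_d$.

\subsubsection{The Expected Norm}

The unit sphere of $\mathbb C^q$ has a $\tfrac12$-net with $N\le5^{2q}$ points. A net point $w$ within $\tfrac12$ of $u$ satisfies $|w^*u|^2\ge\tfrac34$, so $w^*\bF w\ge g/2$. Let $w(X)$ be the first net point that maximizes $w^*\bF w$, and put $\bR:=ww^*$. Choose
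\[
T:=2\alpha\log(100\log q)\quad\text{and}\quad L:=\lceil\log_2(512q)\rceil\le16\log q.
\]
Apply Lemma~\ref{lem:mix} to the stationary process at times $0$ and $T$. By reversibility and~\eqref{eq:decay}, we may take $\eta=(100\log q)^{-2}$. The variable $\xi:=\norm{P_T\bR-\E\bR}_1$ satisfies $\xi\le2$ and
\[
\E\xi\le\frac{\sqrt{128}}{100}+\sqrt{\frac{4\log5}{512}}\le\frac14.
\]
Because $\E\bF=\bm0$, Lemma~\ref{lem:transport} gives
\[
\frac m2\le\E\ip{\bR}{\bF}=\E\ip{\bR-P_T\bR}{\bF}+\E\ip{P_T\bR-\E\bR}{\bF}\le\sqrt{vT\log q}+\E[\xi g].
\]
According to~\eqref{eq:herbst},
\[
\E[\xi g]\le m\E\xi+2\E(g-m)_+=m\E\xi+\E|g-m|\le\frac m4+2\sqrt{\alpha v}.
\]
Rearrange to reach $m\le4\sqrt{2\alpha v\log q\cdot\log(100\log q)}+8\sqrt{\alpha v}$. For $q\ge2$, we have $\log q\cdot\log(100\log q)\ge2.9$, so the right-hand side is at most $m_d$.

\section{New Members of the Class $\Phi_\infty$}\label{sec:class}

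In this section, we prove Theorem~\ref{thm:class}. The quadratic form attached to a single resolvent is not jointly convex, but a small quadratic term repairs it.

\begin{lemma}\label{lem:resolvent}
For $s>0$, the function
\[
(\bA,\bK)\mapsto\frac{1}{3s^2}\tr\bK^2+\tr\big[\bK(\bA+s\Id)^{-1}\bK(\bA+s\Id)^{-1}\big]
\]
is jointly convex for positive-definite $\bA$ and Hermitian $\bK$.
\end{lemma}

\begin{proof}
Restrict to a line $(\bA+t\bB,\bK+t\bL)$. Let $b,k,l$ be the matrices obtained by multiplying $\bB,\bK,\bL$ on both sides by $(\bA+s\Id)^{-1/2}$, and set $w:=kb+bk$. The second term equals $\tr[((k+tl)(\Id+tb)^{-1})^2]$. Its coefficient of $t^2$ is
\[
\tr\big[l^2-2lw+kbkb+2k^2b^2\big]
=\tfrac34\norm{w-\tfrac43l}_2^2+\tfrac14\norm{kb-bk}_2^2-\tfrac13\norm{l}_2^2.
\]
The first term contributes $\norm{\bL}_2^2/(3s^2)\ge\norm{l}_2^2/3$. So the second derivative is nonnegative.
\end{proof}

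\begin{proof}[Proof of Theorem~\ref{thm:class}]
Loewner's integral representation~\cite[Sec.~V.4]{Bha97} provides $\beta\ge0$ and a positive measure $\rho$ on $[0,\infty)$ for which $\phi''(t)=\beta+\int(t+s)^{-2}\dd\rho(s)$. Correspondingly,
\[
\ip{\bK}{\Der\psi(\bA)(\bK)}=\beta\tr\bK^2+\int\tr\big[\bK(\bA+s\Id)^{-1}\bK(\bA+s\Id)^{-1}\big]\dd\rho(s).
\]
The hypothesis says that $\int s^{-2}\dd\rho(s)\le3\beta$. If $\beta=0$, then $\phi$ is affine. Otherwise, $\Der\psi(\bA)$ is positive definite, and Lemma~\ref{lem:resolvent} shows that the displayed form is jointly convex. For Hermitian $\bY$,
\[
\ip{\bY}{[\Der\psi(\bA)]^{-1}(\bY)}=\sup\nolimits_{\bK}\big[2\ip{\bY}{\bK}-\ip{\bK}{\Der\psi(\bA)(\bK)}\big].
\]
This is a partial supremum of a jointly concave function, so it is concave in $\bA$. The quadratic form at a complex matrix $\bY_1+\mathrm i\bY_2$ is the sum of its values at $\bY_1$ and $\bY_2$. Thus $\phi\in\Phi_d$ for every $d$.

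Now consider $\phi_\beta(t):=\beta t^2/2-\log(1+t)$ for $\beta>0$. Its derivative is operator monotone, and $\phi_\beta''(0)/\phi_\beta''(\infty)=1+1/\beta$. With $y:=1+t$,
\[
\big(1/\phi_\beta''\big)''(t)=\frac{2(1-3\beta y^2)}{(1+\beta y^2)^3}.
\]
When $\beta<1/3$, this is positive near $t=0$, so $\phi_\beta\notin\Phi_1$. The constant $4$ is therefore optimal.

Last, take $\beta=1/3$. A positive, decreasing, operator convex function on $(0,\infty)$ has the form $\gamma+\int(1+s)(t+s)^{-1}\dd\sigma(s)$, where $\sigma$ is a finite positive measure on $[0,\infty)$; see~\cite[Prop.~1.4]{HZ15}. If $\phi_{1/3}''$ had this form, then $\gamma=1/3$, and $t(\phi_{1/3}''(t)-\gamma)=t/(1+t)^2$ would be nondecreasing. It decreases for $t>1$, so $\phi_{1/3}''$ is not operator convex.
\end{proof}

\end{document}
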